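\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\B}{\mathbf B}
\newcommand{\bu}{\mathbf b}
\newcommand{\eo}{\mathbf e_1}
\newcommand{\et}{\mathbf e_2}
\newcommand{\zz}{\mathsf z}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Optimal regularity for elastic films]{Optimal regularity for epitaxially strained elastic films with dislocations}
\author{Claude}
\date{Autonomous unpublished manuscript}

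\begin{abstract}
Minimizing profiles in the Fonseca--Fusco--Leoni--Morini model are shown to be of class $C^{1,1}$ up to the substrate, the dislocation cores, and the tips of cusps and cracks. In general they are not of class $C^2$. The shape of the edges of the islands and the singularity of the strain at the tips are determined.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A crystalline film deposited on a substrate with a different lattice spacing is stressed, and it has two ways to relax. Its free surface can become corrugated (see \cite{AT}), up to the formation of islands and sharp cusps (see \cite{JPBH}), or it can host misfit dislocations. This gives a special role to the edges of the islands, to the tips of the cusps, and to the places where a dislocation reaches the surface. These are also the points where the least is known about the equilibrium shape.

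In the absence of dislocations the variational theory goes back to \cite{BC}. The regularity of minimizers and the zero contact angle were established in \cite{FFLM07}, building on \cite{CL}, and in \cite{DF} for a rigid substrate. We refer to \cite{BGZ,DP,FM} for further developments. Dislocations were included by Fonseca, Fusco, Leoni and Morini in \cite{FFLM}, and a scaling law for the energy in a version of their model has been obtained in \cite{AGZ}.

In this paper we determine the optimal regularity in the model of \cite{FFLM}. There the film is the region between the $x$-axis and the graph of an $\ell$-periodic function $h\ge0$, and $\Om_h$ denotes one period of it. The dislocations have prescribed Burgers vectors $\B=\{\bu_1,\dots,\bu_k\}$ and are described by a periodic atomic measure $\sigma$. Each of them is surrounded by a \emph{core} of radius $r_0$, which must stay inside the film. The strain field $H$ satisfies $\curl H=\sigma*\varrho_{r_0}$, where $\varrho_{r_0}$ is a mollifier, and $H\eo=e_0\eo$ on the substrate, where $e_0\ne0$ is the mismatch. The energy is
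\begin{equation}\label{F}
F(h,\sigma,H):=\int_{\Om_h}\Big[\mu|H_{sym}|^2+\frac\lambda2(\tr H)^2\Big]dz+\gamma\mathcal H^1(\Gamma_h)+2\gamma\mathcal H^1(\Sigma_h),
\end{equation}
where $\Gamma_h$ is the graph of $h$, with the jumps filled in, and $\Sigma_h$ is the set of vertical cracks. One studies the problem
\begin{equation}\label{min}
\min\{F(h,\sigma,H):\ (h,\sigma,H)\text{ admissible},\ |\Om_h|=d\}.
\end{equation}
We assume throughout that
\begin{equation}\label{hyp}
\B=\emptyset\qquad\text{or}\qquad d\ge2r_0\ell .
\end{equation}
These are the two cases treated in the regularity proof of \cite{FFLM}. Without some restriction on $d$ even $C^1$ regularity fails, see Remark~\ref{rm:hyp}.

We call \emph{profile curve} the union of the graph and the cracks, and \emph{tips} the cusp points and the lower ends of the cracks. It is proved in \cite{FFLM} that minimizers exist and have finitely many tips in each period. Away from cusps and cracks the profile is of class $C^1$. Off the substrate it is of class $C^{1,\alpha}$ for $\alpha<\frac12$, and its nonvertical arcs which avoid the cores are analytic. No modulus of continuity of the tangent is given at the substrate or at the tips, and tips on the substrate are not excluded. We know of no later improvement of this theorem. Our main result is the following.

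\begin{theorem}\label{th:main}
Let $(h,\sigma,H)$ be a minimizer of \eqref{min}, and let $\mathcal T$ be the set of its tips. Then no tip lies on the substrate, and the profile curve has bounded curvature: every arc joining two consecutive tips is of class $C^{1,1}$ up to its endpoints, and if $\mathcal T=\emptyset$ the whole curve is of class $C^{1,1}$. Moreover, in the whole film,
\[
|H(z)|\le C\big(1+\dist(z,\mathcal T)^{-1/2}\big).
\]
\end{theorem}

The proof also gives a precise description of the film near the substrate and near the tips. Set
\[
Y:=\frac{4\mu(\mu+\lambda)}{2\mu+\lambda},\qquad W_*:=\frac{Ye_0^2}{2},
\]
so that $W_*$ is the energy density of a flat film without dislocations. Let $\Lambda$ be the Lagrange multiplier of the volume constraint. In Subsection~\ref{ss:sub} we prove

\begin{theorem}\label{th:sub}
Let $(h,\sigma,H)$ be a minimizer of \eqref{min} such that $h$ vanishes somewhere. Then $\Lambda<W_*$, and $\{h>0\}$ has finitely many components in each period. As $x$ tends from inside to an endpoint $a$ of a component,
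\[
h''(x)\to\frac{W_*-\Lambda}{\gamma},\qquad h(x)=\frac{W_*-\Lambda}{2\gamma}(x-a)^2+o\big((x-a)^2\big).
\]
\end{theorem}

In Proposition~\ref{prop:exp} we show that near a tip the strain is, up to a bounded term, the field of a straight crack with stress intensity factors $K_I$ (opening mode) and $K_{II}$ (sliding mode). These factors obey the classical laws of brittle fracture.

\begin{theorem}\label{th:tip}
At every tip of a minimizer of \eqref{min} we have $K_I^2+K_{II}^2\ge2\gamma Y$, with equality if the tip does not lie on a core. If no core meets the closed vertical half-line issuing upward from the tip, then $K_{II}=0$ and $K_I^2=2\gamma Y$.
\end{theorem}

Thus the exponent $-\frac12$ in Theorem~\ref{th:main} is attained at every tip. In the last section we show that the class $C^{1,1}$ cannot be improved, either on or off the substrate.

\begin{theorem}\label{th:sharp}
There are minimizers with one dislocation such that $h>0$ and $h\in C^{1,1}(\R)\setminus C^2(\R)$. There are minimizers without dislocations such that $h''$ jumps at a point of the substrate.
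\end{theorem}

To our knowledge, the statements about the substrate and the tips are new even when $\B=\emptyset$. We do not prove that tips actually occur for some values of the parameters, nor that the profile contains only finitely many vertical segments and arcs of cores.

We take from \cite{FFLM} the $C^1$ regularity, the interior ball condition (an idea which originates in \cite{CL}), and the penalization of the volume constraint. The chord comparison of \cite{FFLM07,FM,FFLM} is turned into a scale invariant curvature estimate by a competitor which only adds material, and therefore does not feel the cores. The main work lies where this estimate degenerates. At the substrate we refine the lifting competitor of \cite{FM,FFLM} to bound the traction in $L^2$, and we combine this bound with unique continuation and with a weighted estimate of Saint-Venant type. At a tip the strain is unbounded, and we prove a dichotomy. Either $K_{II}=0$, and the energy density stays bounded along the two faces, or $K_{II}\ne0$, and each face is forced to be a segment or an arc of a core.

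The idea that a cusp acts as a Griffith crack is due to Chiu and Gao \cite{CG}, who computed the stress under a cycloid. The condition $K_{II}=0$ is the principle of local symmetry of \cite{GS}. For minimizers of the Griffith fracture energy, related conditions are obtained in \cite{LLN} by extending and kinking the crack. Kinking is not admissible for graphs.

\section{Regularity of minimizing configurations}

\subsection{Setting of the problem}

We write $z=(x,y)$. Let $\mu>0$, $\mu+\lambda>0$, $\gamma>0$, $0<r_0<\ell/2$, and for a $2\times2$ matrix $A$ set
\[
\C A:=2\mu A_{sym}+\lambda(\tr A)I,\qquad W(A):=\tfrac12\C A:A.
\]
A \emph{profile} is a lower semicontinuous, $\ell$-periodic function $h:\R\to[0,\infty)$ of locally finite pointwise variation. We set $\Om_h^\#:=\{0<y<h(x)\}$ and $\Om_h:=\Om_h^\#\cap\{0\le x<\ell\}$. The \emph{base} of the film is $\{(x,0):h(x)>0\}$. The profile curve is run from left to right, and at each abscissa it descends from $h(x-)$ to $h(x)$ and then climbs to $h(x+)$. Cracks are thus covered twice, and the surface energy in \eqref{F} equals $\gamma L$, where $L$ is the length of one period. We denote by $s$ the arclength and by $(\cos\theta,\sin\theta)$, with $|\theta|\le\pi/2$, the unit tangent. We write $\theta'=d\theta/ds$. On nonvertical arcs $\theta'=\frac{d}{dx}\sin\theta$.

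Let $\varrho_{r_0}\in C^\infty_c(B_{r_0})$ be nonnegative and radial, with integral one. A triple $(h,\sigma,H)$ is \emph{admissible} if
\[
\sigma=\sum_{i=1}^k\sum_{m\in\mathbb Z}\bu_i\delta_{z_i+m\ell\eo}\qquad\text{with }B_{r_0}(z_i)\subset\Om_h^\#,
\]
and $H\in L^2_{loc}(\Om_h^\#)$ is $\ell$-periodic, has finite energy, satisfies $\curl H=\sigma*\varrho_{r_0}$ row by row, and has tangential trace $H\eo=e_0\eo$ on the base. The cores are the closed discs $\overline B_{r_0}(z_i+m\ell\eo)$. Set
\[
H_0:=e_0\operatorname{diag}\Big(1,\frac{-\lambda}{2\mu+\lambda}\Big),\qquad N(x,y):=-\int_0^y(\sigma*\varrho_{r_0})(x,t)\,dt\otimes\eo .
\]
Then $\C H_0=Ye_0\,\eo\otimes\eo$ and $W(H_0)=W_*$. The field $N$ is smooth on $\R^2$, is bounded with all its derivatives, and satisfies $\curl N=\sigma*\varrho_{r_0}$. Hence the admissible strains are the fields of finite energy of the form
\begin{equation}\label{dec}
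H=H_0+N+\nabla w,\qquad w\text{ $\ell$-periodic},\quad w=0\text{ on the base}.
\end{equation}

In the rest of this section $(h,\sigma,H)$ is a minimizer of \eqref{min}, $w$ is given by \eqref{dec}, $\Om:=\Om_h^\#$, and $T:=\C H$ is the stress. By Korn's inequality $w$ is of class $H^1$ on every bounded Lipschitz subdomain of $\Om$. By minimality,
\begin{equation}\label{weak}
\int_\Om T:\nabla\phi\,dz=0
\end{equation}
for all $\phi$ of finite energy and bounded support which vanish on the base. So $T$ annihilates the normal at the points of the curve up to which it is continuous. By isotropy, at these points
\begin{equation}\label{Wtr}
W(H)=(\tr T)^2/(2Y).
\end{equation}

The next statement collects what we use from \cite{FFLM}, namely Theorems 2.5, 2.7, 2.10, 2.15 and Lemma 2.9, in the numbering of the arXiv version. That lemma is written for $\gamma=1$, and we apply it to $F/\gamma$.

\begin{theorem}[\cite{FFLM}]\label{th:known}
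Assume that $h$ is not constant. Then:
\begin{itemize}
\item[(a)] There are finitely many tips in each period. The angle $\theta$ is continuous except at the tips, where it jumps from $-\pi/2$ to $\pi/2$.
\item[(b)] Every point of the curve lies on the boundary of an open disc of radius $r_*:=\frac12\min\{r_0,\gamma/W_*\}$ contained in $\Om\cup\{y\le0\}$.
\item[(c)] There is $\Lambda_1>0$ such that every admissible $(g,\tilde\sigma,\tilde H)$ with $\sup g\le\sup h+1$ satisfies
\begin{equation}\label{pen}
F(h,\sigma,H)\le F(g,\tilde\sigma,\tilde H)+\Lambda_1\int_0^\ell|g-h|\,dx.
\end{equation}
\end{itemize}
\end{theorem}

The penalty in \cite{FFLM} is a combination of $\int|g-h|^2dx$ and $||\Om_g|-d|$, which is dominated by the one in \eqref{pen}. Part (b) holds for every $d$. If $\B=\emptyset$, then $r_0$ does not enter the problem, so (a) and (c) follow from the case $d\ge2r_0\ell$. If $h$ is constant, then (a) and (b) are trivial, $H$ is smooth up to the boundary, and (c) is not needed.

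We call a constant \emph{structural} if it depends only on $\mu,\lambda,e_0,\gamma,r_*,\Lambda_1$ and $\|N\|_{C^1}$. The following observation lets us ignore the vertical parts of the curve, where variations are restricted by the graph constraint.

\begin{lemma}\label{lm:vert}
Let $\vartheta:I\to[-\frac\pi2,\frac\pi2]$ be continuous on an interval $I$, and let $c\ge0$. If $\vartheta(s)+cs$ is nondecreasing on each component of $\{|\vartheta|<\frac\pi2\}$, then it is nondecreasing on $I$.
\end{lemma}
\begin{proof}
Let $s_1<s_2$ and $\vartheta(s_1)>\vartheta(s_2)$. There is $[s_1',s_2']\subset[s_1,s_2]$ such that $\vartheta(s_i')=\vartheta(s_i)$ and $\vartheta$ lies strictly between these two values on $(s_1',s_2')$. Hence $\vartheta(s_1)-\vartheta(s_2)\le c(s_2'-s_1')\le c(s_2-s_1)$.
\end{proof}

On a nonvertical arc $h$ is of class $C^1$, and by (b) it is touched from below at every point by a circle of radius $r_*$. So it is locally semiconvex, and $\theta'\ge-1/r_*$ in the sense of distributions. By Lemma~\ref{lm:vert} and (a),
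\begin{equation}\label{semi}
s\mapsto\theta(s)+s/r_*\quad\text{is nondecreasing on }\R .
\end{equation}
Our task is to bound $\theta'$ from above.

\subsection{A scale invariant curvature estimate}

We start by recalling two standard estimates for the Lam\'e system. Set
\[
\|G\|^*_D:=\sup_D|G|+(\operatorname{diam}D)^{1/4}[G]_{C^{0,1/4}(D)}.
\]
Given orthonormal coordinates $(\xi,\eta)$ and $f\in C^1([-R,R])$, let
\[
D_r:=\{|\xi|<r,\ f(\xi)-r<\eta<f(\xi)\},\qquad 0<r\le R.
\]

\begin{lemma}\label{lm:lin}
There are $\e_0\in(0,\frac14]$ and $C$, depending only on $\mu,\lambda$, with the following property. Let $|f'|\le\e_0$, and let $v\in H^1(D_R;\R^2)$ satisfy $\int_{D_R}(\C\nabla v+G):\nabla\phi\,dz=0$ for all $\phi\in H^1$ vanishing on the lateral and lower sides of $D_R$. Then for every disc $B$ of radius $r$,
\begin{equation}\label{morrey}
\int_{B\cap D_{3R/4}}|\nabla v|^2dz\le C\Big(\frac rR\Big)^{3/2}\Big(\int_{D_R}|\nabla v|^2dz+R^2\sup_{D_R}|G|^2\Big).
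\end{equation}
If in addition $R^{1/4}[f']_{C^{0,1/4}}\le M$, then
\begin{equation}\label{schauder}
\|\nabla v\|^*_{D_{R/2}}\le C(M,\mu,\lambda)\big(R^{-1}\|\nabla v\|_{L^2(D_R)}+\|G\|^*_{D_R}\big).
\end{equation}
\end{lemma}

These are the Morrey and Schauder estimates, obtained by flattening the boundary and comparing with the constant coefficient problem; see \cite{ADN}, \cite[Chapter~5]{GM}, and \cite[Theorem~3.16]{FFLM07}. Estimate \eqref{schauder} also holds on concentric discs, and on half-discs if $v=0$ on the flat side.

We call $D_R$ a \emph{chart of size $R$} if $R\le\min\{1,\ell/4\}$, $|f'|\le\e_0$, $D_R\subset\Om$, and the graph of $f$ is an arc of the profile curve which lies in $\{y>0\}$ and contains no tip. Here the coordinates are positively oriented and $\xi$ increases along the curve. By Theorem~\ref{th:known}(a), every point of the curve in $\{y>0\}$ other than a tip is the center of a chart. The two faces of a crack have different charts.

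\begin{proposition}\label{prop:loc}
Let $D_R$ be a chart, let $a^2:=R^{-2}\int_{D_R}(1+|H|^2)\,dz$, and assume that $Ra^2\le M$. Then $\|H\|^*_{D_{R/4}}\le Ca$, where $C$ depends only on $M$ and on structural constants. On the upper side of $D_{R/4}$ the angle $\theta$ is Lipschitz continuous, and
\begin{equation}\label{curv}
-\frac1{r_*}\le\theta'\le\frac{W(H)+\Lambda_1}{\gamma}\qquad\text{a.e.}
\end{equation}
\end{proposition}

\begin{proof}
\noindent{\bf Step 1.} (H\"older estimate) Let $I\subset[-R/2,R/2]$ be an interval of length $r$, and let $p$ be the affine function which agrees with $f$ at its endpoints. We add to the film the set
\[
A:=\{\xi\in I,\ f(\xi)\le\eta<p(\xi)\}
\]
and its periodic copies. This replaces some arcs of the curve by their chords. The abscissa $x$ is still nondecreasing along the new curve, which therefore defines a profile $g\ge h$. Each component of $A$ lies vertically above the arc it covers, and is attached to the film only along that arc. We may thus extend $w$ to $A$ by $w(\xi,\eta):=w(\xi,2f(\xi)-\eta)$. Since the cores remain in the film, \eqref{dec} gives an admissible triple.

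The reflection of $A$ lies in $D_{3R/4}$, up to a null set, and has diameter at most $2r$. We apply \eqref{pen}, and then \eqref{morrey} with $G=\C(H_0+N)$, to get
\[
\gamma\int_{I\cap\{f<p\}}\Big(\sqrt{1+f'^2}-\sqrt{1+p'^2}\Big)d\xi\le C\int_A(1+|\nabla w|^2)\,dz\le C(r/R)^{3/2}R^2a^2 .
\]
The function $f'-p'$ has mean zero on each component of $I\cap\{f<p\}$. By uniform convexity, the left-hand side is at least $c\int_{I\cap\{f<p\}}|f'-p'|^2d\xi$.

On a component of $I\cap\{f>p\}$, the function $f'-p'$ is nonnegative at the left endpoint and nonpositive at the right one. Since $f''\ge-C$ by \eqref{semi}, it follows that $|f'-p'|\le Cr$ there. Finally, $f'=p'$ a.e.\ on $\{f=p\}$. Altogether,
\[
\frac1r\int_I|f'-p'|^2d\xi\le C(1+M)(r/R)^{1/2}.
\]
By Campanato's criterion, $R^{1/4}[f']_{C^{0,1/4}([-R/2,R/2])}\le C$. The bound on $H$ now follows from \eqref{schauder} in $D_{R/2}$.

\noindent{\bf Step 2.} (Curvature) Consider a nonvertical arc of the upper side of $D_{R/4}$, and extend $w$ across it as a $C^1$ function. If $\psi$ is smooth and supported in the projection of the arc on the $x$-axis, then
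\begin{equation}\label{var}
\frac{d}{dt}F(h+t\psi,\sigma,H)\Big|_{t=0}=\int\big(W(H(x,h(x)))\,\psi+\gamma\sin\theta\,\psi'\big)dx .
\end{equation}
For $\psi\ge0$ and $t>0$ the competitor is admissible. So \eqref{pen} gives $\gamma\theta'\le W(H)+\Lambda_1$ on the arc, in the sense of distributions. By \eqref{semi} and by Lemma~\ref{lm:vert} applied to $-\theta$, the angle is Lipschitz continuous on the whole upper side. Since $\theta'=0$ a.e.\ on $\{|\theta|=\pi/2\}$, we obtain \eqref{curv}.
\end{proof}

A point of the curve is called \emph{free} if $y>0$, $|\theta|<\pi/2$, and it belongs to no core. Near free points both signs of $t$ are admissible in \eqref{var}, and the derivative vanishes when $\int\psi\,dx=0$. This proves the following.

\begin{corollary}\label{cor:EL}
If there are free points, then there is $\Lambda\in\R$ such that
\begin{equation}\label{EL}
\gamma\theta'=W(H)-\Lambda\qquad\text{at all free points.}
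\end{equation}
For small $|t|$, a perturbation of $h$ near a free point gives an admissible configuration with area $d+t$ and energy $F(h,\sigma,H)+\Lambda t+o(t)$.
\end{corollary}

\subsection{Islands detach quadratically from the substrate}\label{ss:sub}

The strain is smooth up to the base, which is relatively open in the $x$-axis. We first bound the traction on the whole base.

\begin{lemma}\label{lm:trac}
There is $C=C(\mu,\lambda)$ such that
\[
\int_{(0,\ell)\cap\{h>0\}}|T(x,0)\et|^2dx\le C\ell\,(W_*+\Lambda_1).
\]
If there are free points, the same holds with $-\Lambda$ in place of $\Lambda_1$. In particular, $\Lambda\le W_*$.
\end{lemma}
\begin{proof}
Let $\psi$ be a smooth periodic vector field on $\{y\ge0\}$, supported in the union of $\Om$ and the base. For $t>0$ we lift the profile and the dislocations by $t$, and we use the strain
\[
H_t(x,y):=\begin{cases}(H+t\nabla\psi)(x,y-t)&\text{if }y>t,\\ H_0+\nabla\big(y\,\psi(x,0)\big)&\text{if }0<y<t.\end{cases}
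\]
The tangential traces match on $\{y=t\}$, so the new triple is admissible. Its area is $d+\ell t$, and its surface energy is unchanged. We have $\C H_0\et=0$ and $\int_{\Om_h}T:\nabla\psi\,dz=-\int_0^\ell (T\et\cdot\psi)(x,0)\,dx$. Hence the energy increases by $tq+O(t^2)$, where
\[
q:=\ell W_*+\int_0^\ell\big(W(\psi\otimes\et)-T\et\cdot\psi\big)(x,0)\,dx .
\]
By \eqref{pen}, $q\ge-\Lambda_1\ell$. If there are free points, we apply the same construction to the configuration of area $d-\ell t$ given by Corollary~\ref{cor:EL}. The result has area $d$, and minimality gives $q\ge\Lambda\ell$.

Let $C_0$ be such that $W(\psi\otimes\et)\le C_0|\psi|^2$. To conclude, take $\psi(x,0)=\chi(x)T(x,0)\et/(2C_0)$, with cut-off functions $\chi$ increasing to $1$ on $\{h>0\}$.
\end{proof}

Next we describe the geometry near a tip. In coordinates centered at the tip, the two faces are graphs $x=\pm f_\pm(y)$, for small $y\ge0$. By \eqref{semi} and $|\theta|\le\pi/2$,
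\begin{equation}\label{faces}
f_\pm\in C^1,\qquad f_\pm(0)=0,\qquad0\le f_\pm'(y)\le Cy .
\end{equation}
We set $f_\pm:=0$ for $y<0$. On the slit plane $S:=\R^2\setminus(\{0\}\times[0,\infty))$ we define, near the origin,
\begin{equation}\label{Phi}
\Phi(x,y):=(x\pm f_\pm(y),y)\qquad\text{for }\pm x\ge0 .
\end{equation}
This map opens the slit onto the two faces. It satisfies $\det\nabla\Phi=1$ and $|\nabla\Phi-I|\le C|z|$.

We will use twice the following identity, valid for a scalar function $\zeta$ and a vector field $v$:
\begin{equation}\label{cacc}
2W(\nabla(\zeta v))=\C\nabla v:\nabla(\zeta^2v)+2W(v\otimes\nabla\zeta).
\end{equation}

\begin{proposition}\label{prop:notip}
No tip lies on the substrate.
\end{proposition}
\begin{proof}
Assume by contradiction that the origin is a tip. Set
\[
Q_r:=\{0<|x|<r,\ 0<y<r\},\qquad U:=w\circ\Phi,\qquad E(r):=\int_{Q_r}|\nabla U|^2dz .
\]

\noindent{\bf Step 1.} (Lower bound) Let $\chi$ vanish in $B_{2r}$ and equal $1$ outside $B_{3r}$, with $|\nabla\chi|\le C/r$. We replace $w$ by $\chi w$, fill the gap between the faces up to height $r$, and extend $\chi w$ by zero there. Two arcs of total length at least $2r$ are replaced by a segment of length at most $Cr^2$. By \eqref{pen} and Poincar\'e's inequality, $2\gamma r\le CE(3r)+Cr^2$. Hence
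\begin{equation}\label{low}
E(r)\ge cr\qquad\text{for all small }r.
\end{equation}
It follows that there are $r_j\to0$ with $E(2r_j)\le4E(r_j)$, since otherwise $E(r)=O(r^2)$.

\noindent{\bf Step 2.} (Blow-up) Changing variables in the equilibrium equations, we find $G$, with $|G|\le C(1+|z||\nabla U|)$, such that
\begin{equation}\label{quad}
\int_{Q_r}(\C\nabla U+G):\nabla\phi\,dz=-\int_{-r}^r (T\et\cdot\phi)(x,0)\,dx .
\end{equation}
Here $\phi\in H^1(Q_r)$ vanishes on $\{|x|=r\}\cup\{y=r\}$, and also either on the base or near the $y$-axis.

The functions $U_j:=U(r_j\,\cdot)/\sqrt{E(r_j)}$ vanish on the base and are bounded in $H^1(Q_2)$. A subsequence converges to some $U_\infty$, weakly in $H^1$ and strongly in $L^2$. By \eqref{low}, the fields $G_j:=r_jG(r_j\,\cdot)/\sqrt{E(r_j)}$ tend to zero in $L^2(Q_2)$.

Let $\phi$ be smooth and compactly supported in $Q':=\{0<|x|<2,\ |y|<2\}$. We test \eqref{quad} with $\phi(\cdot/r_j)/\sqrt{E(r_j)}$. The right-hand side is bounded in absolute value by
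\[
C\Big(\frac{r_j}{E(r_j)}\int_{-2r_j}^{2r_j}|T(x,0)\et|^2dx\Big)^{1/2},
\]
which tends to zero by \eqref{low} and Lemma~\ref{lm:trac}. Therefore $U_\infty$, extended by zero for $y<0$, solves the Lam\'e system in $Q'$. By analyticity, $U_\infty=0$.

Let now $\zeta\in C_c^\infty((-2,2)^2)$ be equal to $1$ on $Q_1$. We test the equation for $U_j$ with $\zeta^2U_j$. By \eqref{cacc} and Korn's inequality,
\[
1=\int_{Q_1}|\nabla U_j|^2dz\le C\|G_j\|_{L^2(Q_2)}\|U_j\|_{H^1(Q_2)}+C\|U_j\|_{L^2(Q_2)}^2\to0,
\]
a contradiction.
\end{proof}

We now show that where the film is thin and almost flat, the strain is close to that of a flat film.

\begin{lemma}\label{lm:thin}
For every $\e>0$ there is $\delta>0$, depending only on $\e$ and on structural constants, with the following property. Let $I=(x_0-R,x_0+R)$, with $R\le\min\{1,\ell/4\}$, and set $\mathcal E:=\int_{\Om\cap(I\times\R)}W(H)\,dz$. Assume that no core meets $I\times\R$, that $h\in C^1(I)$ with $|h'|\le\delta$, and that
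\[
0<t:=h(x_0)\le\delta R^2(1+\mathcal E)^{-1/2}.
\]
Then $|H-H_0|\le\e$ on $\{x_0\}\times[0,t]$.
\end{lemma}
\begin{proof}
We may assume that $x_0=0$. Let $\delta\le\delta_0\le\e_0$, where $\delta_0=\delta_0(\mu,\lambda)$ is fixed below. Write $\Om(r):=\Om\cap\{|x|<r\}$. In $\Om(R)$ we have $N=0$, and so $H-H_0=\nabla w$.

\noindent{\bf Step 1.} (Korn and Poincar\'e inequalities) Cover $\{|x|\le R/2,\ h>0\}$ by intervals with center $x$ and length $h(x)$, with bounded overlap. The parts of the film above these intervals are contained in $\Om(R)$, and after rescaling they are uniformly Lipschitz. Let $\phi$ vanish on the base. Adding up Korn's inequalities, we get
\begin{equation}\label{korn}
\int_{\Om(R/2)}|\nabla\phi|^2dz\le C_1\int_{\Om(R)}W(\nabla\phi)\,dz,\qquad C_1=C_1(\mu,\lambda).
\end{equation}
In particular, $\int_{\Om(R/2)}|\nabla w|^2dz\le C(1+\mathcal E)$. Moreover, for a.e.\ $x$,
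\begin{equation}\label{poinc}
\int_0^h|\phi|^2dy\le h^2\int_0^h|\pa_y\phi|^2dy,\qquad|\phi(x,h)|^2\le h\int_0^h|\pa_y\phi|^2dy .
\end{equation}

\noindent{\bf Step 2.} (Weighted estimate) Let $\chi$ be a cut-off function, supported in $(-R/2,R/2)$ and equal to $1$ on $[-R/4,R/4]$, with $|\chi'|\le C/R$. Set
\[
\zeta(x):=\chi(x)\big(t/\delta_0+|x|\big)^{-2},\qquad X:=\int_\Om|\nabla(\zeta w)|^2dz .
\]
Since $h\le\delta_0(t/\delta_0+|x|)$, we have $h|\zeta'|\le2\delta_0\zeta+CR^{-2}$ and $\int\zeta^2h\,dx\le t^{-2}$. By \eqref{poinc},
\begin{equation}\label{err}
\int_\Om|\zeta'|^2|w|^2dz\le8\delta_0^2X+CR^{-4}(1+\mathcal E)\le8\delta_0^2X+C\delta^2t^{-2}.
\end{equation}
We test \eqref{weak} with $\zeta^2w$ and use \eqref{poinc} again:
\[
\int_\Om\C\nabla w:\nabla(\zeta^2w)\,dz=-Ye_0\int_\Om\pa_x(\zeta^2w_1)\,dz=Ye_0\int\zeta^2h'\,w_1(x,h)\,dx\le C\delta t^{-1}X^{1/2}.
\]
The endpoints of the components of $\{h>0\}$ do not contribute to the integration by parts, because by \eqref{poinc} the lower limit of $\int_0^h|w|\,dy$ is zero there.

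Combining this with \eqref{cacc}, \eqref{korn} and \eqref{err}, we obtain
\[
X\le C\delta t^{-1}X^{1/2}+C\delta_0^2X+C\delta^2t^{-2},
\]
where the constant in front of $\delta_0^2$ depends only on $\mu,\lambda$. We fix $\delta_0$ so small that this term can be absorbed. Then $X\le C\delta^2t^{-2}$, and by \eqref{err} the same bound holds for $\int\zeta^2|\nabla w|^2dz$. Since $\zeta\ge ct^{-2}$ on $[-t,t]$,
\begin{equation}\label{L2}
\int_{\Om(t)}|\nabla w|^2dz\le C\delta^2t^2 .
\end{equation}

\noindent{\bf Step 3.} (Pointwise estimate) By \eqref{L2}, Proposition~\ref{prop:loc} applies with $a\le C$ to the chart of size $t/2$ centered at $(0,t)$. Together with the estimates in the interior and at the base, it gives $\|\nabla w\|^*_{\Om(t/8)}\le C$. Interpolating with \eqref{L2}, we conclude that $|\nabla w|\le C\delta^{1/5}$ in $\Om(t/8)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sub}]
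The set $Z:=\{h=0\}$ is closed. By Proposition~\ref{prop:notip} and Theorem~\ref{th:known}(a), $h$ is of class $C^1$ near $Z$, and $h'=0$ on $Z$. By lower semicontinuity, $\dist(x,Z)\to0$ as $h(x)\to0$. Near $Z$ we have $h<r_0$, so there are no cores and all points with $h>0$ are free. In particular $\Lambda$ is defined.

Given $\e>0$, take $\delta$ from Lemma~\ref{lm:thin}. Then choose $R$ so small that $|h'|\le\delta$ and $h<r_0$ within distance $2R$ of $Z$. The lemma applies at every $x_0$ at which $h(x_0)$ is positive and small enough. Hence
\begin{equation}\label{HtoH0}
\sup_{0\le y\le h(x)}|H(x,y)-H_0|\to0\qquad\text{as }h(x)\to0^+ .
\end{equation}
By \eqref{EL}, $h''(x)\to(W_*-\Lambda)/\gamma$ as $h(x)\to0^+$. This gives the expansion at the endpoints.

We know that $\Lambda\le W_*$. Assume that equality holds. Then $T\et=0$ on the base, by Lemma~\ref{lm:trac}. Let $a$ be the left endpoint of a component of $\{h>0\}$. Above a short interval $(a,a')$, the function $w$ solves the homogeneous Lam\'e system, with zero displacement and zero traction on the base. Its extension by zero to $\{y<0\}$ is still a solution, so $w=0$ there by analyticity. Then $T=Ye_0\,\eo\otimes\eo$, and the boundary condition on the profile forces $h'=0$ on $(a,a')$. This is impossible, because $h(a)=0$ and $h>0$ on $(a,a')$. Thus $\Lambda<W_*$.

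It follows that $h''>0$ on $\{0<h<t_0\}$ for some $t_0>0$. So $\sup h\ge t_0$ on every component of $\{h>0\}$. Since $h$ has finite variation, there are finitely many components in each period.
\end{proof}

\subsection{Cusps and cracks}

In this subsection we fix a tip, which lies above the substrate by Proposition~\ref{prop:notip}. We use coordinates centered at it, and the notation \eqref{faces}, \eqref{Phi}. Constants may now depend on the minimizer.

Set $S_r:=S\cap B_r$. We say that $V\in H^1(S_r;\R^2)$ is a \emph{crack solution} if $\int_{S_r}\C\nabla V:\nabla\phi\,dz=0$ for all $\phi\in H^1(S_r;\R^2)$ vanishing on $\pa B_r$. We identify points and vectors $(x,y)$ with the complex numbers $\zz=-y+ix$, so that the slit is the negative real axis. By the Kolosov--Muskhelishvili formulas (see \cite{Mu}), the solutions of the Lam\'e system in $S_r$ are given by
\begin{equation}\label{KM}
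2\mu V=\varkappa\varphi-(\zz-\bar\zz)\overline{\varphi'}-\bar\omega,\qquad\varkappa:=\frac{\lambda+3\mu}{\lambda+\mu}>1,
\end{equation}
with $\varphi,\omega$ holomorphic. We have $\tr\C\nabla V=4\operatorname{Re}\varphi'$, and a face of the slit is traction free if and only if $\varphi+\bar\omega$ is constant on it.

For $n=1,2$ let $P_n$ be the crack solution with $\varphi=a_n\zz^{n/2}$ and $\omega=(-1)^{n+1}\bar a_n\zz^{n/2}$, where $a_n$ is a complex number. Note that $P_2$ is linear. Let $\mathcal P$ be the space of all sums $P=P_1+P_2$. The \emph{stress intensity factors} of $P$ are defined by $a_1=(K_I-iK_{II})/\sqrt{2\pi}$. By scaling,
\begin{equation}\label{normP}
c\,(r|a_1|^2+r^2|a_2|^2)\le\int_{S_r}|\nabla P|^2dz\le C(r|a_1|^2+r^2|a_2|^2).
\end{equation}
The next lemma is a form of the classical expansion of Williams \cite{Wi}.

\begin{lemma}\label{lm:will}
If $V$ is a crack solution in $S_r$ and $0<\tau\le1$, then
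\[
\int_{S_{\tau r}}|\nabla V|^2dz\le C\tau\int_{S_r}|\nabla V|^2dz,\qquad\min_{P\in\mathcal P}\int_{S_{\tau r}}|\nabla(V-P)|^2dz\le C\tau^3\int_{S_r}|\nabla V|^2dz .
\]
\end{lemma}
\begin{proof}
We may assume that $r=1$, $\tau\le\frac14$ and $\|\nabla V\|_{L^2(S_1)}=1$. Since $2\mu\pa_\zz V=\varkappa\varphi'-\overline{\varphi'}$, we have $\|\varphi'\|_{L^2(S_1)}\le C$. Cauchy's estimates then bound $(\zz-\bar\zz)\varphi''$ in $L^2(S_{1/2})$, and \eqref{KM} bounds $\omega'$ in the same space. As $\varphi+\bar\omega$ has finite Dirichlet integral, its values on the two faces coincide. Adding a constant to $V$, we may assume that they vanish.

In the variable $\zeta=\sqrt\zz$, the functions $\operatorname{Re}(\varphi+\omega)$ and $\operatorname{Im}(\varphi-\omega)$ vanish on the imaginary axis. By reflection, $\varphi$ and $\omega$ extend holomorphically to $\{0<|\zeta|^2<\frac12\}$, with Dirichlet integral at most $C$. The singularity at $\zeta=0$ is therefore removable. Let $P\in\mathcal P$ be given by the terms of degree one and two of their Taylor series. Then $|a_1|+|a_2|\le C$, and $|\nabla(V-P)|\le C|z|^{1/2}$ in $S_{1/4}$. Both estimates follow.
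\end{proof}

\begin{proposition}\label{prop:exp}
There is a unique $P\in\mathcal P$ such that
\begin{equation}\label{exp}
|H(\Phi(z))-\nabla P(z)|\le C|z|^{1/4}
\end{equation}
for all $z\in S$ close to the origin, up to the two faces.
\end{proposition}

The stress intensity factors of the tip are by definition those of $P$.

\begin{proof}
Uniqueness is clear. Let $A_0$ be the value of $H_0+N$ at the tip, and set $U(z):=w(\Phi(z))+A_0z$ and $A:=(\nabla\Phi)^{-1}$. Then
\[
H\circ\Phi=\nabla U\,A+A_1,\qquad A_1:=H_0+N\circ\Phi-A_0A=O(|z|).
\]
Near the tip the film is the union of two Lipschitz domains and their common side, so $U\in H^1(S_r)$ for small $r$. By \eqref{weak}, for all $\phi\in H^1(S_r)$ vanishing on $\pa B_r$,
\begin{equation}\label{eqU}
\int_{S_r}(\C\nabla U+G):\nabla\phi\,dz=0,\qquad G:=\big[\C(\nabla U\,A+A_1)\big]A^T-\C\nabla U .
\end{equation}
Note that $|G|\le C|z|(1+|\nabla U|)$.

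\noindent{\bf Step 1.} (Expansion in $L^2$) Set
\[
E(r):=\int_{S_r}|\nabla U|^2dz,\qquad X(r):=\min_{P\in\mathcal P}\int_{S_r}|\nabla(U-P)|^2dz .
\]
Let $V$ be the crack solution in $S_r$ equal to $U$ on $\pa B_r$. By \eqref{eqU} and Korn's inequality in the two half-discs, $\int_{S_r}|\nabla(U-V)|^2dz\le Cr^2E(r)+Cr^4$. Lemma~\ref{lm:will} then gives, for $0<\tau\le1$,
\[
E(\tau r)\le C(\tau+r^2)E(r)+Cr^4,\qquad X(\tau r)\le C\tau^3X(r)+Cr^2E(r)+Cr^4 .
\]
By the usual iteration lemma (see \cite[Chapter~5]{GM}), the first inequality yields $E(r)\le Cr^{1/2}$. The second one then yields $X(r)\le Cr^{5/2}$.

By \eqref{normP}, the optimal coefficients $a_1$ for $X(r)$ and $X(r/2)$ differ by at most $Cr^{3/4}$, and the coefficients $a_2$ by at most $Cr^{1/4}$. Summing over dyadic radii, we find $P\in\mathcal P$ such that
\begin{equation}\label{L2exp}
\int_{S_r}|\nabla(U-P)|^2dz\le Cr^{5/2}.
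\end{equation}
In particular, $E(r)\le Cr$.

\noindent{\bf Step 2.} (Pointwise expansion) Consider the charts of size $r/4$ centered at the points $(\pm f_\pm(r),r)$. Since $E(2r)\le Cr$, Proposition~\ref{prop:loc} applies with $a^2\le C/r$, and hence with $M$ independent of $r$. By \eqref{curv}, $|f_\pm''(y)|\le C/y$. Together with \eqref{faces}, this gives, for $0\le y_1<y_2$,
\[
|f_\pm'(y_2)-f_\pm'(y_1)|\le C\min\Big\{y_2,\frac{y_2-y_1}{y_2}\Big\}\le Cy_2^{1/2}(y_2-y_1)^{1/4}.
\]
Let $D\subset S$ be a disc, or a half-disc with its diameter on the slit, whose radius and distance from the origin are comparable to $r$. The last estimate shows that $\|A-I\|_D^*+\|A_1\|_D^*\le Cr^{3/4}$. Proposition~\ref{prop:loc} and the interior estimates give $\|H\circ\Phi\|_D^*\le Cr^{-1/2}$, and so $\|\nabla U\|_D^*\le Cr^{-1/2}$. Therefore $\|G\|_D^*\le Cr^{1/4}$.

The function $U-P$ solves \eqref{eqU} with the same $G$. By \eqref{schauder} and \eqref{L2exp}, $|\nabla(U-P)|\le C|z|^{1/4}$. Since $|H\circ\Phi-\nabla U|\le C|z|^{1/2}$, we obtain \eqref{exp}.
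\end{proof}

On the faces of the slit $4\operatorname{Re}\varphi'=\mp2K_{II}/\sqrt{2\pi y}+4\operatorname{Re}a_2$. The opening mode does not contribute. Hence, by \eqref{Wtr} and \eqref{exp},
\begin{equation}\label{Wface}
W\big(H(\pm f_\pm(y),y)\big)=\frac1{2Y}\Big(\frac{2K_{II}}{\sqrt{2\pi y}}+O(1)\Big)^2\qquad\text{as }y\to0^+ .
\end{equation}

\begin{proposition}\label{prop:C11tip}
The functions $f_\pm$ are of class $C^{1,1}$ up to $y=0$. If $K_{II}\ne0$, then near the tip each face is a vertical segment or an arc of the boundary of a core.
\end{proposition}
\begin{proof}
If $K_{II}=0$, then $W(H)$ is bounded on the faces by \eqref{Wface}, and the conclusion follows from \eqref{curv}.

Let $K_{II}\ne0$. We treat the right face, the left one being symmetric. By \eqref{Wface} and \eqref{EL}, $\theta'>0$ at all free points close to the tip. By Lemma~\ref{lm:vert}, $\theta$ is nondecreasing on every arc of the face which is close to the tip and meets no core. Since $f_+'=\cot\theta$, the function $f_+$ is concave on the corresponding intervals.

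\noindent{\bf Case 1.} The face meets no core for small $y>0$. Then $f_+'$ is nonincreasing and nonnegative, and it vanishes at $0$. So $f_+=0$ near $0$.

\noindent{\bf Case 2.} Some core meets the face at points with $y>0$ which accumulate at the tip. The boundary of any such core passes through the tip with vertical tangent, so the core is $\overline B_{r_0}(r_0\eo)$. Thus $f_+\le f_0:=r_0-\sqrt{r_0^2-y^2}$ near $0$, with equality along a sequence $y_n\to0^+$. Suppose that $f_+<f_0$ on an interval between two contact points close to $0$. There $f_+$ is concave, $f_0$ is convex, and they agree at the endpoints. So $f_+\ge f_0$, a contradiction. Hence $f_+=f_0$ near $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The first assertion is Proposition~\ref{prop:notip}. The angle $\theta$ is Lipschitz continuous near every point of the curve in $\{y>0\}\setminus\mathcal T$, by Proposition~\ref{prop:loc}. It is so near the substrate by Theorem~\ref{th:sub}, and on each side of a tip by Proposition~\ref{prop:C11tip}. By compactness and periodicity the curvature is bounded. The bound on $H$ follows in the same way from Proposition~\ref{prop:loc}, \eqref{HtoH0}, \eqref{exp}, and the smoothness of $H$ in $\Om$ and up to the base.
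\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tip}]
\noindent{\bf Step 1.} (Moving the tip) Let $\chi\in C_c^\infty(B_1)$, $0\le\chi\le1$, be equal to $1$ near $0$. Set $\chi_r:=\chi(\cdot/r)$ and $\Psi_t(z):=z+t\chi_r(z)\et$, repeated periodically. For small $r$ and $|t|\ll r$, the set $\Psi_t(\Om)$ is the film of a profile, and in each period it differs from $\Om$ by an area of at most $2r|t|$. We keep $\sigma$ and use the strain $H_0+N+\nabla(w\circ\Psi_t^{-1})$. This competitor is admissible for $t>0$, since then the film grows. It is also admissible for $t<0$ if the tip lies on no core. The derivative of its energy at $t=0$ is
\[
\int_{\Om\cap B_r}\Big[W(H)\,\pa_y\chi_r+T:\big(\chi_r\,\pa_yN-\pa_yw\otimes\nabla\chi_r\big)\Big]dz+\gamma\int\sin\theta\,\frac{d\chi_r}{ds}\,ds .
\]
By \eqref{pen} it is at least $-2\Lambda_1r$, and it is at most $2\Lambda_1r$ if the tip lies on no core.

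Let $r\to0$. The last term tends to $-2\gamma$. By \eqref{exp} and scaling, the first one tends to
\[
\int_S\Big[W(\nabla P_1)\,\pa_y\chi-\C\nabla P_1:(\pa_yP_1\otimes\nabla\chi)\Big]dz .
\]
This is the $J$-integral of the straight crack field $P_1$. By Irwin's formula it equals $(K_I^2+K_{II}^2)/Y$ (see \cite{Ir,Ri}). The first assertion follows.

\noindent{\bf Step 2.} (Opening the crack) Assume that no core meets $\{0\}\times[0,\infty)$. We follow the right face slightly beyond its last point on this half-line. Since $\theta$ is continuous, this arc is the graph of a nondecreasing function $f_+\in C^1([0,y_1])$ with $f_+(y_1)>0$, and it has positive distance from the cores. Choose $[y_2,y_3]\subset(0,y_1)$ on which $f_+'>0$. Let $\psi$ be continuous, equal to $0$ outside $[r,y_3]$, equal to $1$ on $[2r,y_2]$, and affine on the two remaining intervals.

For small $t>0$ the function $f_++t\psi$ is nondecreasing. So removing the set $\{f_+(y)<x\le f_+(y)+t\psi(y)\}$ from the film, and restricting $H$, gives an admissible competitor. The length increases by at most $t\int|\psi'|\,dy=2t$. We divide \eqref{pen} by $t$ and let $t\to0$, to find
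\[
\int_{2r}^{y_2}W\big(H(f_+(y),y)\big)\,dy\le2\gamma+\Lambda_1y_1 .
\]
As $r\to0$, this is compatible with \eqref{Wface} only if $K_{II}=0$.
\end{proof}

\begin{remark}\label{rm:hyp}
Assumption \eqref{hyp} is not displayed in \cite[Theorem~2.15]{FFLM}, but it cannot simply be omitted. Let $\B\ne\emptyset$ and $d=(2+\frac\pi2)r_0^2$. Up to translations, the only admissible profile of area $d$ equals $r_0+\sqrt{r_0^2-x^2}$ for $|x|<r_0$ and vanishes on the rest of the period. It meets the substrate at a right angle. We have used \eqref{hyp} only through Theorem~\ref{th:known}.
\end{remark}

\begin{remark}
A minimizer of the problem with nucleation energy in \cite[Section~3]{FFLM} also solves \eqref{min} for its own Burgers vectors. So, under \eqref{hyp}, Theorems~\ref{th:main}--\ref{th:tip} apply to it.
\end{remark}

\section{Optimality of the regularity}

In this section we prove Theorem~\ref{th:sharp}. We will use the following consequence of \eqref{semi}. If a one-sided limit of $|\theta|$ at $s_0$ equals $\vartheta$, then $|\theta|\ge\vartheta/2$ on an interval of length $r_*\vartheta/2$ adjacent to $s_0$. Hence, with a universal constant,
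\begin{equation}\label{flat}
r_*\vartheta^3\le C\int_{s_0-r_*}^{s_0+r_*}(1-\cos\theta)\,ds .
\end{equation}
Over one period, the integral of $1-\cos\theta$ equals $L-\ell$.

\subsection{A dislocation pressed against the surface}

A dislocation whose sign is opposite to that of the mismatch is pushed upward. We show that its core then makes the curvature discontinuous.

\begin{proposition}\label{prop:ex1}
Let $d>2r_0\ell$ and $\B=\{-\beta e_0\eo\}$. If $\beta>0$ is small enough and $\gamma$ is large enough, then every minimizer of \eqref{min} satisfies $h>0$ and $h\in C^{1,1}(\R)\setminus C^2(\R)$.
\end{proposition}
\begin{proof}
All limits are taken as $\beta\to0$ and $\gamma\to\infty$. In particular, $r_*=r_0/2$.

\noindent{\bf Step 1.} Since $|N|\le C\beta$, comparison with a flat film gives
\begin{equation}\label{up}
\int_{\Om_h}W(H)\,dz+\gamma(L-\ell)\le W_*d+o(1).
\end{equation}
By \eqref{flat}, there are no tips, and $\theta\to0$ and $h\to d/\ell$ uniformly. By Theorem~\ref{th:main}, $h\in C^{1,1}(\R)$. On $\Pi:=(0,\ell)\times(0,\min h)$ the function $\pa_xw_1$ has mean zero, and so
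\[
\int_\Pi W(H)\,dz=W_*|\Pi|+Ye_0\int_\Pi N_{11}\,dz+\int_\Pi W(H-H_0)\,dz .
\]
Since $|\Pi|\to d$, we deduce from \eqref{up} that $\int_\Pi W(H-H_0)\,dz+\int_{\Om_h\setminus\Pi}W(H)\,dz\to0$. Hence $\|T-\C H_0\|_{L^2(\Om_h)}\to0$, and
\begin{equation}\label{PK}
e_0\int_\Om T_{11}(z)\,\varrho_{r_0}(z-z_1)\,dz\to Ye_0^2>0 .
\end{equation}

\noindent{\bf Step 2.} Assume by contradiction that $h\in C^2(\R)$. There are free points, because $2r_0<\ell$. By \eqref{EL} and Lemma~\ref{lm:trac}, on their closure $\theta'\ge-W_*/\gamma>-1/r_0$. The rest of the curve consists of open arcs of cores, on which $\theta'=-1/r_0$. Since $\theta'$ is continuous, there are no such arcs. So \eqref{EL} holds everywhere.

Let $\psi$ be smooth and periodic, with mean zero, and equal to $1$ on the projection of the core. For small $t>0$ we replace $h$ by $h+t\psi$ and $z_1$ by $z_1+t\et$. We change $N$ accordingly and keep $w$, extended as a $C^1$ function. This triple is admissible and has area $d$. In each period, the derivative of $N$ at $t=0$ is $\varrho_{r_0}(\cdot-z_1)\,\bu_1\otimes\eo$. By \eqref{var} and \eqref{EL}, the derivative of the energy is
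\[
\Lambda\int_0^\ell\psi\,dx-\beta e_0\int_\Om T_{11}(z)\,\varrho_{r_0}(z-z_1)\,dz .
\]
It is negative by \eqref{PK}, which contradicts minimality.
\end{proof}

\subsection{Existence of configurations with uncovered substrate}

If $h$ vanishes on an interval, then by Theorem~\ref{th:sub} its second derivative jumps between $0$ and $(W_*-\Lambda)/\gamma>0$ at the edge of an island. So the next result completes the proof of Theorem~\ref{th:sharp}.

\begin{proposition}\label{prop:ex2}
Let $\B=\emptyset$, and fix $\mu,\lambda,e_0,\gamma$. For every sufficiently large $\ell$ there is $d>0$ such that, for every minimizer of \eqref{min}, $h$ vanishes on a nondegenerate interval.
\end{proposition}
\begin{proof}
\noindent{\bf Step 1.} (Choice of $d$) Let $m(v)$ be the minimal energy for the area $v$, with $m(0)=\gamma\ell$. Truncating a profile, and lifting it as in Lemma~\ref{lm:trac} with $\psi=0$, we see that
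\[
0\le m(v')-m(v)\le W_*(v'-v)\qquad\text{for }v\le v'.
\]
Hence \eqref{pen} holds with $\Lambda_1=W_*$. Taking $r_0=1$ in Theorem~\ref{th:known}(b), we find that the structural constants do not depend on $\ell$ or $d$.

Consider a rectangular island of width $b:=8\gamma/W_*$ and area $v_0$, with displacement $(e_0x(1-y/b)_+,0)$. For $\ell>b$ it shows that $m(v_0)\le\gamma\ell+W_*v_0/4+Cb^2$. We fix $v_0$, independent of $\ell$, so large that $m(v_0)<\gamma\ell+W_*v_0/2$. Let $d$ be a minimum point of $m(v)-W_*v/2$ on $[0,v_0]$. Then $d>0$, and every minimizer of area $d$ satisfies
\begin{equation}\label{bounds}
\int_{\Om_h}W(H)\,dz+\gamma(L-\ell)\le W_*v_0/2,\qquad\int_0^\ell h\,dx\le v_0 .
\end{equation}
Moreover $m(d-t)\ge m(d)-W_*t/2$ for $0<t<d$. By Corollary~\ref{cor:EL}, $\Lambda\le W_*/2$ whenever there are free points.

\noindent{\bf Step 2.} (A thin region) By \eqref{bounds}, there is an interval of length $4+2r_*$ above which both $\int h\,dx$ and $\int(1-\cos\theta)\,ds$ are at most $C/\ell$. We may assume that it is centered at $0$. By \eqref{flat}, for large $\ell$ the function $h$ is of class $C^1$ on $(-2,2)$, and there $h$ and $h'$ tend to zero uniformly as $\ell\to\infty$. Lemma~\ref{lm:thin}, with $R=1$, shows that for large $\ell$ we have $W(H)\ge3W_*/4$ on the graph above $(-1,1)\cap\{h>0\}$. By \eqref{EL},
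\[
\frac{d}{dx}\sin\theta\ge\frac{W_*}{4\gamma}\qquad\text{on }(-1,1)\cap\{h>0\}.
\]
Suppose that $h$ vanishes on no interval. By Theorem~\ref{th:sub} it has finitely many zeros in $(-1,1)$. So $\sin\theta$ increases by at least $W_*/(2\gamma)$ across this interval. This is impossible for large $\ell$, since $\theta\to0$ uniformly there.
\end{proof}

\end{document}
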